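\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of Wang's theorem on minimal Rickard complexes}
\author{Claude}
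\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang found explicit minimal complexes of singular Soergel bimodules for the powers of a crossing between two colored strands. We give a shorter proof of his theorem, over the integers and for all colors. The differential turns out to be a sum of anticommuting Jucys--Murphy elements of type $B$. The terms are indexed by partitions, adding a column to each partition is a chain map, and this map amounts to adding a crossing.
\end{abstract}

\section{Introduction}

Let $V=\Z[x,y,z]/((y-x)(z-x))$ be the Soergel bimodule of a simple reflection. Its ideal $(z-x)V$ is a copy of the identity bimodule. Up to grading shifts, the categorified projector on two strands \cite{CK,Roz,Hog} can therefore be written as
\[
\sr P_1=\Big(\,(z-x)V\xleftarrow{\ z-x\ }V\xleftarrow{\ y-x\ }V\xleftarrow{\ z-x\ }V\xleftarrow{\ y-x\ }\cdots\Big).
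\]
Two things are visible in this form. First, $\sr P_1$ is a subcomplex of a periodic complex in which every term is $V$. Second, moving one step to the right while exchanging $y$ and $z$ carries $\sr P_1$ into itself, and this exchange is the permutation underlying a crossing.

Wang \cite{Wan25} generalized $\sr P_1$ to complexes ${}^b_a\sr P^c_d$ for colored strands, with one term for each partition into at most $b$ parts. We show that both observations persist for these complexes and lead to a short proof of his main theorem. The general statement is Theorem~\ref{thm:main}. For $\sr P_b={}^b_b\sr P^b_b$ it gives the following.

\begin{thm}[Wang]\label{thm:intro}
Let $\sigma$ be the Rickard complex of a positive crossing between two strands of color $b\ge1$.
\begin{enumerate}[noitemsep]
\item $\sr P_b\otimes\sr P_b\simeq\sr P_b$, and the Euler characteristic of $\sr P_b$ is the projection of $\Lambda^b\otimes\Lambda^b$ onto its highest-weight summand.
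\item Tensoring on either side with a crossing of either sign preserves $\sr P_b$ up to homotopy. Tensoring on either side with a rung of color $r\in\{1,\dots,b\}$, in either direction, gives a contractible complex.
\item $\sr P_b$ is the union of bounded subcomplexes $\sr F^0(\sr P_b)\subset\sr F^1(\sr P_b)\subset\cdots$ with $\sr F^k(\sr P_b)\simeq\sigma^{\otimes k}$.
\item $\sr P_b$ and all $\sr F^k(\sr P_b)$ are minimal: each of their self homotopy equivalences is an isomorphism.
\end{enumerate}
\end{thm}

Here is the plan. Let $V$ now be the ring generated by $b$ ordered roots $x_1,\dots,x_b$ of a product $p_\bC p_\bD$ of two generic polynomials, and take one copy $V(\lambda)$ for each $\lambda\in\Z^b$. For $i<b$, let $\tau_i$ exchange $\lambda_i$ and $\lambda_{i+1}$, acting on $V$ by the divided difference $\partial_i$ if these entries have the same parity and by the transposition $s_i$ if not. Let $\tau_b$ lower $\lambda_b$ by one, acting by $p_{\lambda_b}(x_b)$, where $p_j$ is $p_\bC$ for even $j$ and $p_\bD$ for odd $j$. These operators satisfy the braid relations of type $B$ up to one sign. It follows that
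\[
\delta=\sum_{i=1}^b\tau_i\cdots\tau_{b-1}\,\tau_b\,\tau_{b-1}\cdots\tau_i
\]
squares to zero. Wang's complex is a subcomplex cut out by kernels of the $\tau_i$.

The translation $\lambda\mapsto\lambda+(1,\dots,1)$ exchanges the roles of $\bC$ and $\bD$ and embeds $\sr F^k$ in $\sr F^{k+1}$. Its cone is built from augmented Koszul complexes, which become acyclic after applying $\Hom(-,L)$ for any ladder web $L$. The same is true of the cone of the map from the permutation bimodule to $\sigma$. By Yoneda's lemma, $\sr F^{k+1}$ is $\sr F^k$ with one more crossing.

\begin{example}
For $b=2$, the component of $\delta$ lowering $\lambda_2$ is $p_{\lambda_2}(x_2)$. The component lowering $\lambda_1$ is $s_1\,p_{\lambda_1}(x_2)\,\partial_1$ if $\lambda_1-\lambda_2$ is even, and $\partial_1\,p_{\lambda_1}(x_2)\,s_1$ if it is odd. Up to sign, every arrow of Wang's bicomplex $\sr P_2$, including those on its boundary, is a restriction of one of these three maps.
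\end{example}

\begin{rem}
The proof in \cite{Wan25} builds an auxiliary complex on the cube $[0,3]^b$ by checking nine kinds of squares, and passes to $\sr P$ by a further case analysis. It then identifies $\sr F^k$ by a double induction. That induction uses the invertibility of Rickard complexes, the fork-sliding and fork-twisting equivalences, the known case $k=1$, the lowest degrees of morphism spaces, homological perturbation, and a proof that certain maps are primitive. None of these is an input here. Apart from classical facts on symmetric polynomials, our proof of Theorem~\ref{thm:main} quotes one result, the decomposition of ladder webs (Proposition~\ref{prop:ladders}), which \cite{Wan25} also uses.
\end{rem}

\begin{rem}
The complexes and the theorem are Wang's, and we found $\delta$ by rewriting his formulas. Sections~\ref{subsec:contract} and~\ref{subsec:intro} follow his arguments. For $k=1$ the complexes are the shifted Rickard complexes of Cautis \cite{Cau}, identified by Hogancamp, Rose and Wedrich \cite{HRW}, who also treated the full twist following Beliakova and Habiro \cite{BH}. See \cite{Wan26} for an application of the general case.

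Comparing a crossing with its permutation bimodule goes back to Rouquier \cite{Rou06}. The closest precedent for section~\ref{subsec:rickard} is the work of Libedinsky and Williamson \cite{LW}, who proved that augmented Rouquier complexes of permutation braids are orthogonal to Soergel bimodules. Lemma~\ref{lem:key} is a colored analogue. That a Rickard complex has cohomology in one degree is due to Chuang and Rouquier \cite{CR} and, over polynomial rings, to Vera \cite{Ver}. The operators $\tau_i$ for $i<b$ come from the polynomial representation of a quiver Hecke algebra \cite{KL,Rou08}, and $\tau_b$ resembles the extra generator in \cite{VV}. The commutation argument for Jucys--Murphy elements is classical; see \cite{AK}.
\end{rem}

Section~\ref{sec:prelim} fixes notation. The periodic complex $\sr V$ is constructed in section~\ref{sec:V} and its subcomplex $\sr P$ in section~\ref{sec:P}. The main theorem is stated and proved in section~\ref{sec:main}.

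\section{Preliminaries}\label{sec:prelim}

We work over $\Z$. Variables have degree $2$. The symbols $q$ and $t$ denote upward shifts of the internal and cohomological gradings, and $\Hom$ includes maps of every internal degree.

\subsection{Symmetric polynomials}

For an alphabet $\bM=\{y_1,\dots,y_m\}$, let $\Sym(\bM)$ be its ring of symmetric polynomials and put $p_\bM(x)=\prod_i(y_i-x)$. Let $T$ be a commutative ring, and let $p\in T[x]$ have degree $n$ and leading coefficient $\pm1$. We write $(p_\bM\mid p)$ for the ideal generated by the coefficients of the remainder of $p$ on division by $p_\bM$. The following facts are standard \cite{AF,LT}.
\begin{enumerate}[label=(S\arabic*)]
\item The ring $T[y_1,\dots,y_m]/(p_\bM\mid p)$ is free over $T$ on the monomials of degree at most $n-i$ in each $y_i$.
\item The symmetric polynomials over $T$ of degree at most $n-m$ in each variable map bijectively onto the ring $T'=(T\otimes\Sym(\bM))/(p_\bM\mid p)$. This ring is a Frobenius algebra over $T$, that is, $\Hom_T(T',T)\cong T'$ as $T'$-modules.
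\item The map $f_1\wedge\dots\wedge f_m\mapsto\det(f_i(y_j))/\prod_{i<j}(y_i-y_j)$ is an isomorphism $\Lambda^m_T(T[x])\cong T\otimes\Sym(\bM)$. It carries $pT[x]\wedge\Lambda_T^{m-1}(T[x])$ onto $(p_\bM\mid p)$.
\end{enumerate}
The first two describe the cohomology of flag and Grassmann bundles. For the third, which is the viewpoint of Laksov and Thorup \cite{LT}, note that wedges of monomials go to Schur polynomials. The submodule lands in the ideal because $p$ agrees with its remainder at each $y_j$, and the two quotients have matching bases by (S2).

\subsection{The nil-Hecke algebra}

On $\Z[x_1,\dots,x_b]$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. Then $\partial_i^2=0$ and $s_i\partial_i=\partial_i=-\partial_is_i$. Operators with distant indices commute, and each of the two families satisfies the braid relations. Conjugating a divided difference by a permutation relabels its variables, so
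\begin{equation}\label{eq:mixed}
s_is_{i+1}\partial_i=\partial_{i+1}s_is_{i+1},\qquad
s_i\partial_{i+1}s_i=s_{i+1}\partial_is_{i+1},\qquad
\partial_is_{i+1}s_i=s_{i+1}s_i\partial_{i+1}.
\end{equation}

Put $\bM_r=\{x_{r+1},\dots,x_b\}$ and $\zeta_r=\partial_{b-1}\cdots\partial_r$, with $\zeta_b=\Id$. Suppose that $f$ is symmetric in $\bM_r$, and let $f_k$ be $f$ with $x_r$ and $x_k$ exchanged. Lagrange's formula for an iterated divided difference gives
\begin{equation}\label{eq:lagrange}
\zeta_rf=\sum_{k=r}^b\frac{f_k}{\prod_{j\ge r,\,j\ne k}(x_k-x_j)}=(-1)^{b-r}\,\partial_r\cdots\partial_{b-1}\,s_{b-1}\cdots s_rf.
\end{equation}
In particular, $\zeta_rf$ is symmetric in $\bM_{r-1}$. In terms of (S3), the sum is the expansion of a determinant along its first row:
\begin{equation}\label{eq:wedge}
\zeta_r\big(f(x_r)\,\omega\big)=f\wedge\omega\qquad\text{for }f\in\Z[x]\text{ and }\omega\in\Sym(\bM_r).
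\end{equation}

\subsection{Singular Bott--Samelson bimodules}\label{subsec:bimodules}

Let $a,b,c,d\ge0$ satisfy $a+b=c+d$. Take alphabets $\bA,\bB,\bC,\bD$ of these sizes, with $\bB=\{x_1,\dots,x_b\}$, and set
\[
S=\Sym(\bD)\otimes\Sym(\bC),\qquad R=(S\otimes\Sym(\bB))/(p_\bB\mid p_\bC p_\bD).
\]
The ring $\Sym(\bA)$ maps to $R$ by $p_\bA=p_\bC p_\bD/p_\bB$. By a \emph{bimodule} with left boundary $(a,b)$ and right boundary $(d,c)$ we mean a graded $R$-module, with $\Sym(\bA)\otimes\Sym(\bB)$ acting on the left and $S$ on the right. Bimodules are tensored over the ring of their common boundary.

For $0\le r\le b$ and a composition $g$ of $r$, with Young subgroup $\mathfrak S_g$, define
\begin{gather*}
V=R\otimes_{\Sym(\bB)}\Z[x_1,\dots,x_b],\qquad V_r=V/(p_{\bM_r}\mid p_\bC),\\
W^g_r=S[x_1,\dots,x_b]^{\mathfrak S_g\times\mathfrak S_{b-r}}\big/\,(p_\bB\mid p_\bC p_\bD,\ \ p_{\bM_r}\mid p_\bC).
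\end{gather*}
We drop $g$ when it has at most one part. Thus $W_b=R$ as a ring, and $W_r=0$ if $b-r>c$. The $s_i$ and $\partial_i$ act $R$-linearly on $V$. The ring $V_r$ is free over $W_r^g$ with a basis containing $1$. Following the conventions of \cite{Wan25}, we grade the bimodule $W^g_r$ by
\begin{equation}\label{eq:unit}
\deg 1=-(c-b+r)d-r(b-r)-\textstyle\sum_{i<j}g_ig_j.
\end{equation}

All these rings are free over $S$, by (S1) and (S2). Over the field $\bK=\mathbf Q(\bC\cup\bD)$, the polynomial $p_\bC p_\bD$ has distinct roots. Hence $\bK\otimes_SV_r$ is the ring of functions on the tuples $(x_1,\dots,x_b)$ of distinct elements of $\bC\cup\bD$ with $\bM_r\subseteq\bC$, and $\bK\otimes_SW^g_r$ is the subring of invariant functions. We may therefore check identities pointwise, and divide by $x_i-x_j$ while doing so.

Let $\Sigma$ be the \emph{permutation bimodule} with boundaries $(a,b)$ and $(b,a)$. It is $S$, unshifted, with $\bB$ acting as $\bD$ and $\bA$ as $\bC$. We leave its colors to the context. The product $\Sigma\otimes\Sigma$ is the identity bimodule, so the \emph{flip} $\ol X=\Sigma\otimes X\otimes\Sigma$ is an involution that respects tensor products.

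For $b\le c$, the bimodule $W_0$ and its flip are the \emph{rungs} of color $c-b$. Exactly one rung joins any two boundaries with the same sum. A \emph{ladder} is a tensor product of rungs, and a \emph{complex of ladders} is a complex whose terms are finite sums of shifted ladders. For example, a nonzero $W^g_r$ is the ladder with rungs of colors $g_1,g_2,\dots$ leading from $(a,b)$ to $(a+r,b-r)$, followed by one rung leading to $(d,c)$.

\begin{prop}[{\cite[section 5]{KLMS}}]\label{prop:ladders}
If $b\le d$, then every ladder with boundaries $(a,b)$ and $(d,c)$ is isomorphic to a finite direct sum of shifts of $W_0,\dots,W_b$.
\end{prop}

This is the usual consequence of the digon and square-switch relations. The statement in \cite{KLMS}, recalled in \cite[Theorem 5.1]{BHLZ}, is that over $\Z$ every $1$-morphism of categorified quantum $\mathfrak{sl}_2$ is a sum of shifted lifts of canonical basis elements. When $b\le d$, those from weight $d-c$ to weight $a-b$ are the $F^{(r)}E^{(c-b+r)}$. The equivariant flag $2$-representation \cite{Lau} sends divided powers to rungs, and so sends these to the $W_r$. It is defined over $\Z$ because its formulas are integral and its bimodules are torsion-free.

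\subsection{Maps between singular Bott--Samelson bimodules}

By (S2), $R$ is a Frobenius algebra over $S$, and the ring underlying a rung $\rho$ is a free Frobenius algebra over each of its boundary rings. Writing $\rho^\vee$ for the rung with the two boundaries exchanged, we obtain natural isomorphisms, up to grading shifts,
\begin{gather}
\Hom_R(X,R)\cong\Hom_S(X,S),\label{eq:frob}\\
\Hom(\rho\otimes X,Y)\cong\Hom(X,\rho^\vee\otimes Y),\qquad
\Hom(X\otimes\rho,Y)\cong\Hom(X,Y\otimes\rho^\vee).\label{eq:adj}
\end{gather}

The operator $\zeta_r$ acts on $V_{r-1}$. We also write $\zeta_r$ for its composite with the quotient map $V_r\to V_{r-1}$. This restricts to a map $W_r\to W_{r-1}$ of degree $d-b+1$. The \emph{shifted Rickard complex} is
\[
\sr C={}^b_a\sr C^c_d=\Big(W_0\xleftarrow{\ \zeta_1\ }t^{-1}q^{d-b+1}W_1\xleftarrow{\ \zeta_2\ }\cdots\xleftarrow{\ \zeta_b\ }t^{-b}q^{b(d-b+1)}W_b\Big).
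\]
The \emph{Rickard complex} $\sigma$ of a positive crossing is the case $(d,c)=(b,a)$, normalized so that its leftmost nonzero term, a rung, is unshifted. Its rightmost term is then $(t^{-1}q)^{\min(a,b)}W_b$. The Rickard complex of $k$ positive crossings is $\sigma^{\otimes k}$, with colors again left to the context. About negative crossings we need only that, for equal colors, the complex has the form $W_0\to tq^{-1}W_1\to\dots\to t^bq^{-b}W_b$.

\section{Construction of \texorpdfstring{$\sr V$}{V}}\label{sec:V}

Assume from now on, unless stated otherwise, that $b=\min(a,b,c,d)\ge1$. For $j\in\Z$, put $p_j=p_\bC$ if $j$ is even and $p_j=p_\bD$ if $j$ is odd. Then $p_j(x_i)p_{j-1}(x_i)=0$ in $V$.

\subsection{The objects of \texorpdfstring{$\sr V$}{V}}

For $\lambda\in\Z^b$, let $|\lambda|$ be the sum of its entries and $o(\lambda)$ the number of odd entries. Let $V(\lambda)$ be a copy of $V$ with $1$ in degree
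\[
h(\lambda)=\sum_{i=1}^b(a-b+2i)\lambda_i+(d-c)\,o(\lambda)-d(b+c),
\]
and set $\sr V=\bigoplus_{\lambda\in\Z^b}t^{-|\lambda|}V(\lambda)$. Let $e_1,\dots,e_b$ be the standard basis of $\Z^b$. Define $R$-linear operators on $\sr V$ by
\begin{align*}
\tau_i&\colon V(\lambda)\to V(s_i\lambda), & \tau_i&=\begin{cases}\partial_i&\text{if }\lambda_i\equiv\lambda_{i+1}\pmod 2,\\ s_i&\text{otherwise,}\end{cases}\qquad(i<b)\\
\tau_b&\colon V(\lambda)\to V(\lambda-e_b), & \tau_b&=p_{\lambda_b}(x_b).
\end{align*}

\begin{lem}\label{lem:braid}
These operators satisfy the following relations.
\begin{enumerate}[noitemsep]
\item $\tau_b^2=0$. For $i<b$, the operator $\tau_i^2$ acts on $V(\lambda)$ by $0$ if $\lambda_i\equiv\lambda_{i+1}\pmod2$, and by $1$ otherwise.
\item $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|>1$, and $\tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1}$ for $i+1<b$.
\item $\tau_b\tau_{b-1}\tau_b\tau_{b-1}=-\tau_{b-1}\tau_b\tau_{b-1}\tau_b$ if $b\ge 2$.
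\end{enumerate}
\end{lem}
\begin{proof}
Part 1 and the first relation of part 2 are immediate. If $\lambda_i,\lambda_{i+1},\lambda_{i+2}$ all have the same parity, the second relation is the braid relation for divided differences. Otherwise exactly two of them have the same parity, and it is one of the identities \eqref{eq:mixed}.

Both sides of part 3 lower $\lambda_{b-1}$ and $\lambda_b$ by one. Abbreviate $x=x_{b-1}$, $y=x_b$, $s=s_{b-1}$, $\partial=\partial_{b-1}$, $f=p_{\lambda_{b-1}}$ and $g=p_{\lambda_b}$. If $\lambda_{b-1}\equiv\lambda_b$, then $f=g$ and the two words act by
\[
f(y)\,s\,f(y)\,\partial=f(x)f(y)\,\partial,\qquad \partial\,f(y)\,s\,f(y)=-f(x)f(y)\,\partial.
\]
Otherwise $f(x)g(x)=f(y)g(y)=0$. Expanding $\partial$, we find that the two words act by
\[
g(y)\,\partial\,f(y)\,s=-\frac{f(x)g(y)}{x-y},\qquad s\,f(y)\,\partial\,g(y)=f(x)\,\partial\,g(y)=\frac{f(x)g(y)}{x-y}.\qedhere
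\]
\end{proof}

\subsection{The differential of \texorpdfstring{$\sr V$}{V}}

Define the Jucys--Murphy elements $J_i=\tau_i\cdots\tau_{b-1}\tau_b\tau_{b-1}\cdots\tau_i$ and put $\delta=J_1+\dots+J_b$. The operator $J_i$ maps $V(\lambda)$ to $V(\lambda-e_i)$. It moves the $i$th entry past each later entry twice, once by a divided difference and once by a transposition. It thus changes the degree of a polynomial by $2\deg_x p_{\lambda_i}-2(b-i)$, which equals $h(\lambda)-h(\lambda-e_i)$. So $\delta$ preserves the internal grading.

\begin{prop}\label{prop:JM}
If $j\notin\{i-1,i\}$, then $\tau_j$ commutes with $J_i$ when $j<b$ and anticommutes with it when $j=b$. Moreover, $\delta^2=0$.
\end{prop}
\begin{proof}
For $j<i-1$, the operator $\tau_j$ commutes with every letter of $J_i$. For $i<j<b$, the braid relations turn $\tau_j$ into $\tau_{j-1}$ as it passes $\tau_i\cdots\tau_{b-1}$. It then commutes with $\tau_b$, and turns back into $\tau_j$ as it passes $\tau_{b-1}\cdots\tau_i$. For $i<j=b$, it anticommutes with the middle three letters and commutes with the rest.

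For $i<j$, the word $J_j$ involves only $\tau_j,\dots,\tau_b$ and contains $\tau_b$ once, so $J_iJ_j=-J_jJ_i$. Finally, $J_b^2=0$, and $J_i^2=\tau_iJ_{i+1}\tau_i^2J_{i+1}\tau_i$ acts on each $V(\lambda)$ either by $0$ or by $\tau_iJ_{i+1}^2\tau_i$. Descending induction gives $J_i^2=0$ for all $i$.
\end{proof}

\section{Construction of \texorpdfstring{$\sr P$}{P}}\label{sec:P}

\subsection{The shape of \texorpdfstring{$\sr P$}{P}}

\begin{df}
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_b\ge0)$, put $\lambda_{b+1}=0$ and
\[
W(\lambda)=\{v\in V(\lambda)\;:\;\tau_jv=0\text{ for all }j\in\{1,\dots,b\}\text{ with }\lambda_j=\lambda_{j+1}\}.
\]
Let $\sr P={}^b_a\sr P^c_d\subset\sr V$ be the sum of $t^{-|\lambda|}W(\lambda)$ over all such $\lambda$, and let $\sr F^k(\sr P)$ be the sum over those with $\lambda_1\le k$.
\end{df}

\begin{lem}
$\sr P$ and the $\sr F^k(\sr P)$ are subcomplexes of $\sr V$.
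\end{lem}
\begin{proof}
Let $v\in W(\lambda)$. If $\lambda_i=\lambda_{i+1}$, then $J_iv=0$ because $J_i$ ends in $\tau_i$. Otherwise $\mu=\lambda-e_i$ is a partition, and we must show that $\tau_jJ_iv=0$ whenever $\mu_j=\mu_{j+1}$. This equality rules out $j=i-1$. If $j\ne i$, then $\lambda_j=\lambda_{j+1}$ and $\tau_jJ_iv=\pm J_i\tau_jv=0$. If $j=i<b$, then $\tau_iJ_iv\in\tau_i^2V(\mu)=0$. If $j=i=b$, we use $\tau_b^2=0$.
\end{proof}

\subsection{The objects of \texorpdfstring{$\sr P$}{P}}

The function $\prod_{j>r}p_\bD(x_j)$ is nonzero exactly at the tuples with $\bM_r\subseteq\bC$. Multiplication by it therefore induces a map $\iota_r\colon V_r\to V$.

\begin{lem}\label{lem:objects}
Suppose that $\lambda$ has $r$ nonzero parts, with multiplicities $g=(g_1,g_2,\dots)$. Then $W(\lambda)$ is a direct summand of $V(\lambda)$ as an $S$-module, and $\iota_r$ restricts to an isomorphism $q^{H(\lambda)}W^g_r\cong W(\lambda)$, where
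\[
H(\lambda)=\sum_{i=1}^b(a-b+2i)\lambda_i+(d-c)\,o(\lambda)-r(d-b+r)+\sum_{i<j}g_ig_j.
\]
\end{lem}
\begin{proof}
Adjoin the roots in the order $x_b,\dots,x_1$. By (S1), $V$ is free over $S$ on the monomials of degree less than $a+j$ in each $x_j$. The same holds for $V_r$, with the bound lowered by $d$ for $j>r$. Since $p_\bD$ has degree $d$ and leading coefficient $\pm1$, the map $\iota_r$ is split injective over $S$. So is its restriction to the summand $W^g_r$.

It follows that $\iota_r(W^g_r)$ is the intersection of $V$ with $\bK\otimes_S\iota_r(W^g_r)$. The latter consists of the $\mathfrak S_g\times\mathfrak S_{b-r}$-invariant functions supported where $\bM_r\subseteq\bC$. These are the conditions defining $W(\lambda)$. Indeed, the equations with $j<b$ express invariance, and the equation with $j=b$, present when $r<b$, says that $x_b\in\bC$ on the support. The shift is found by comparing \eqref{eq:unit} with the degree $h(\lambda)+2d(b-r)$ of $\iota_r(1)$.
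\end{proof}

\subsection{The differential of \texorpdfstring{$\sr P$}{P}}

\begin{lem}\label{lem:middle}
Let $r\ge1$, let $\mu\in\Z^b$ satisfy $\mu_{r+1}=\dots=\mu_b=0$, and let $f\in V_r$ be symmetric in $\bM_r$. Regard $\iota_rf$ as an element of $V(\mu)$, and put $Q_r=(p_\bC/p_{\bM_r})(x_r)\in V_r$. Then
\[
(-1)^{b-r}J_r\,\iota_rf=\begin{cases}\iota_{r-1}\,\zeta_rf&\text{if $\mu_r$ is odd,}\\ \iota_r\,Q_rf&\text{if $\mu_r$ is even.}\end{cases}
\]
\end{lem}
\begin{proof}
If $\mu_r$ is odd, then $J_r=\partial_r\cdots\partial_{b-1}s_{b-1}\cdots s_r\,p_\bD(x_r)$, and the claim is \eqref{eq:lagrange}. If $\mu_r$ is even, then $J_r\iota_rf=s_r\cdots s_{b-1}\,p_\bC(x_b)\,\zeta_r\iota_rf=p_\bC(x_r)\,\zeta_r\iota_rf$. In the sum \eqref{eq:lagrange} for $\zeta_r\iota_rf$, the terms with $k>r$ contain the factor $p_\bD(x_r)$. Only the term $k=r$ survives multiplication by $p_\bC(x_r)$, and it gives the stated value.
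\end{proof}

The next proposition is not used later. It shows that Theorem~\ref{thm:main} concerns the same complex as \cite{Wan25}.

\begin{prop}
After each $W(\lambda)$ is rescaled by a sign, the isomorphisms of Lemma~\ref{lem:objects} identify $\sr P$ with the filtered complex defined in \cite[section 4]{Wan25}.
\end{prop}
\begin{proof}
The objects, shifts and filtration agree by Lemma~\ref{lem:objects}. Suppose that $\lambda$ has $r$ nonzero parts and that $\lambda_i>\lambda_{i+1}$. Let $\beta=\theta_{r-1}\cdots\theta_i$, where $\theta_j$ is $\partial_j$ if $\lambda_{j+1}$ is odd and $s_j$ if it is even. Let a hat exchange the letters $\partial$ and $s$, and let a star reverse a word and replace each $s_j$ by $-s_j$. Wang's component lowering $\lambda_i$ is $(-1)^{\lambda_1+\dots+\lambda_{i-1}}$ times the restriction of
\[
\zeta_r\quad(\lambda_i=1),\qquad\quad
\beta^*Q_r\hat\beta\quad(\lambda_i\text{ even}),\qquad\quad
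(-1)^{b-r}\hat\beta^*\,p_\bD(x_r)\,\zeta_r\,\beta\quad(\lambda_i\ge3\text{ odd}).
\]
Write $J_i=(\tau_i\cdots\tau_{r-1})J_r(\tau_{r-1}\cdots\tau_i)$. The outer factors commute with $\iota_r$, and they are Wang's outer words without the signs. Put $u=\lambda_{i+1}+\dots+\lambda_b$. By Lemma~\ref{lem:middle}, the three displayed maps correspond to $(-1)^{u+b-i}J_i$, $(-1)^{u+b-i}J_i$ and $(-1)^uJ_i$. So Wang's component is $(-1)^{|\lambda|}\eta(i,\lambda_i)J_i$ for a sign $\eta$ depending only on $i$ and $\lambda_i$. Rescaling $W(\lambda)$ by $(-1)^{|\lambda|(|\lambda|+1)/2}\prod_i\prod_{j=1}^{\lambda_i}\eta(i,j)$ removes these signs.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{thm}[{\cite[Theorem 5.1]{Wan25}}]\label{thm:main}
Let $a+b=c+d$ and $b=\min(a,b,c,d)\ge1$, and let $\sr P={}^b_a\sr P^c_d$.
\begin{enumerate}[noitemsep]
\item $\sr P$ and all $\sr F^k(\sr P)$ are minimal.
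\item For $k\ge0$ we have $\sr F^k(\sr P)\simeq\sigma^{\otimes k}\otimes\rho$. Here $\rho$ is the rung of color $c-b$ joining $(a,b)$ to $(d,c)$ if $k$ is even, and the rung of color $d-b$ joining $(b,a)$ to $(d,c)$ if $k$ is odd.
\item Let $1\le r\le b$. Tensoring $\sr P$ on either side with a rung whose other boundary is $(a+r,b-r)$ or $(b-r,a+r)$ gives a contractible complex.
\end{enumerate}
\end{thm}

We prove the three properties in order and then deduce Theorem~\ref{thm:intro}.

\subsection{Minimality}

\begin{proof}[Proof of property 1 of Theorem~\ref{thm:main}]
Let $\mathfrak m$ be the ideal of the ring $R$ spanned by the elements of positive degree. Since $p_\bB(x_b)=0$, we have $x_b^b\in\mathfrak mV$. Since $c,d\ge b$, both $p_\bC(x_b)$ and $p_\bD(x_b)$ lie in $\mathfrak mV$. Each $J_i$ is a product of $R$-linear maps, one of which is $\tau_b$, so $\delta(\sr V)\subseteq\mathfrak m\sr V$.

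Let $X$ be $\sr P$ or $\sr F^k(\sr P)$. Let $\tilde X$ be the sum of $t^{-|\lambda|}V(\lambda)$ over the $\lambda$ occurring in $X$, and let $\tilde\delta$ be $\delta$ followed by the projection to $\tilde X$. Now $V$ is free over $R$, and $W(\lambda)\subseteq V(\lambda)$ splits over $S$. By \eqref{eq:frob}, every bimodule map $W(\lambda)\to V$ extends to $V(\lambda)$. So any homotopy $\gamma$ on $X$ extends to a map $\tilde\gamma$ on $\tilde X$ of the same degree.

In each cohomological degree, $\tilde\delta\tilde\gamma+\tilde\gamma\tilde\delta$ is a degree-zero endomorphism of a finitely generated graded $R$-module $Y$, with image in $\mathfrak mY$. It is nilpotent, because a high power of it sends each generator to an element of $\mathfrak m^NY$ with $N$ large, and that module vanishes in the degrees of the generators. Its restriction $\delta\gamma+\gamma\delta$ is then nilpotent in each cohomological degree too. Hence every endomorphism of $X$ homotopic to the identity is invertible. If $f$ and $f'$ are homotopy inverse endomorphisms, then $ff'$ and $f'f$ are invertible, and so is $f$.
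\end{proof}

\subsection{Rickard complexes}\label{subsec:rickard}

Up to and including Corollary~\ref{cor:slide}, the colors are any nonnegative integers with $a+b=c+d$.

\begin{df}
A chain map $X\to Y$ between bounded complexes of bimodules is a \emph{weak equivalence} if $\Hom(Y,L)\to\Hom(X,L)$ is a quasi-isomorphism for every ladder $L$.
\end{df}

\begin{lem}\label{lem:formal}
Weak equivalences have the following properties.
\begin{enumerate}[noitemsep]
\item Suppose that a chain map preserves finite filtrations that split in each cohomological degree. If the associated graded map is a weak equivalence, then so is the map itself.
\item Flipping, and tensoring on either side with a bounded complex of ladders, preserve weak equivalences.
\item If $X\to Y$ and $X\to Y'$ are weak equivalences and $Y,Y'$ are complexes of ladders, then $Y\simeq Y'$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is the five lemma. In part 2, flips permute the ladders, the case of a rung is \eqref{eq:adj}, and the case of a complex follows from part 1. For part 3, the five lemma allows $L$ in the definition to be any bounded complex of ladders. Then $Y$ and $Y'$ corepresent the same functor on the homotopy category of such complexes, and Yoneda's lemma applies.
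\end{proof}

The only computation we need is the next lemma. Its proof views $\sr C$ as a Koszul complex in two ways, once over $S$ and once over $R$.

\begin{lem}\label{lem:key}
Suppose that $b\le d$, and let $\Delta\subseteq\sr C$ be the kernel of $\zeta_b$ on the term $W_b$. Then $\Delta$ is the free $S$-module of products $f\cdot\prod_ip_\bC(x_i)$, where $f$ is a symmetric polynomial over $S$ of degree at most $d-b$ in each $x_i$. The inclusion $\Delta\to\sr C$ is a weak equivalence.
\end{lem}
\begin{proof}
\emph{Over $S$.} Let $U\subset S[x]$ consist of the polynomials of degree at most $a$, and let $U'=S[x]/(p_\bC)$. Since $a-c=d-b\ge0$, the projection $U\to U'$ is onto. Its kernel $K$ consists of the products of $p_\bC$ with polynomials of degree at most $d-b$.

The ring $W_r$ arises from $S$ by adjoining first the factor $p_{\bM_r}$ of $p_\bC$, and then a factor of degree $r$ of $p_\bC p_\bD/p_{\bM_r}$. The last polynomial has degree $a+r$. So (S2) and (S3) give
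\[
W_r\cong\Gamma^r(U)\otimes_S\Lambda^{b-r}(U'),
\]
where $\Gamma^r(U)\subseteq U^{\otimes r}$ is the module of symmetric tensors. By \eqref{eq:wedge}, $\zeta_r$ projects the last tensor factor to $U'$ and wedges it on. Thus $\sr C$ is the part of total weight $b$ in the Koszul complex $\Gamma(U)\otimes\Lambda(U')$.

Write $U=K\oplus U'$ and choose a basis of $U'$. The Koszul complex becomes the tensor product of $\Gamma(K)$ with one complex $\Gamma(Se)\otimes\Lambda(Se)$ for each basis vector $e$. Such a factor has differential $e^{\otimes j}\otimes1\mapsto e^{\otimes(j-1)}\otimes e$ for $j\ge1$, so it is the sum of $S$ and a contractible complex. Hence $\Delta=\Gamma^b(K)$, as claimed, and $\Delta\to\sr C$ is a homotopy equivalence of complexes of $S$-modules. By \eqref{eq:frob}, it induces a quasi-isomorphism on $\Hom(-,W_b)$.

\emph{Over $R$.} By Proposition~\ref{prop:ladders}, it remains to test against $W_s$ for $s<b$. As $W_s$ is a summand of $V_s$, it is enough to show that $\Hom(\Delta,V_s)=0$ and that $\Hom(\sr C,V_s)$ is acyclic. The first holds because $\bK\otimes_S\Delta$ is supported where $\bB\cap\bC=\varnothing$, while $\bK\otimes_SV_s$ is supported where $\bB\cap\bC\ne\varnothing$.

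For the second, let $N=R[x]/(p_\bB,p_\bC)$. The ring $W_r$ arises from $R$ by adjoining a common factor $p_{\bM_r}$ of $p_\bB$ and $p_\bC$, so $W_r\cong\Lambda_R^{b-r}(N)$ by (S3). Higher exterior powers vanish, since $N$ has $b$ generators. By \eqref{eq:wedge},
\[
\sr C\cong\big(\Lambda_R(N),\ 1\wedge-\big).
\]
In $V_s$, the element $x_b$ is a common root of $p_\bB$ and $p_\bC$. Evaluation at $x_b$ is thus a linear form on $V_s\otimes_RN$ sending $1$ to $1$. Contraction with this form is a null-homotopy of the identity of $V_s\otimes_R\sr C$. Therefore $\Hom_R(\sr C,V_s)=\Hom_{V_s}(V_s\otimes_R\sr C,V_s)$ is acyclic.
\end{proof}

\begin{cor}\label{cor:slide}
Put $\kappa_{a,b}=(t^{-1}q)^{\min(a,b)}q^{ab}$. For strands of colors $a$ and $b$, there is a weak equivalence $\kappa_{a,b}\Sigma\to\sigma$, and $\ol\sigma\simeq\sigma$. For every ladder $L$ with boundaries $(a,b)$ and $(d,c)$,
\[
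\kappa_{a,b}^{-1}\,\sigma\otimes L\simeq\kappa_{c,d}^{-1}\,\ol L\otimes\sigma.
\]
\end{cor}
\begin{proof}
Take $(d,c)=(b,a)$ in Lemma~\ref{lem:key}. Then $\Delta$ is free over $S$ on $\prod_ip_\bC(x_i)$. This function is supported where $\bB=\bD$, so it spans a copy of $\Sigma$. Its degree in $W_b$ is $2ab-ab=ab$, which gives the shift $\kappa_{a,b}$. By Lemma~\ref{lem:formal}(2), $\ol\sigma$ also receives a weak equivalence from $\kappa_{a,b}\Sigma$, and both sides of the display receive one from $\Sigma\otimes L=\ol L\otimes\Sigma$. Now apply Lemma~\ref{lem:formal}(3).
\end{proof}

We return to the assumption $b=\min(a,b,c,d)\ge1$. Let $\sr P'={}^b_a\sr P^d_c$ and $\sr V'$ be the complexes with $c$ and $d$ exchanged.

\begin{prop}\label{prop:column}
The translation $\lambda\mapsto\lambda+(1,\dots,1)$ defines a weak equivalence
\[
\kappa_{a,b}\,\sr F^k(\sr P')\otimes\Sigma\longrightarrow\sr F^{k+1}(\sr P).
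\]
\end{prop}
\begin{proof}
The complex $\sr V'\otimes\Sigma$ is built from the same ring $V$ as $\sr V$, with $p_{j+1}$ in place of $p_j$. So translation, acting as the identity on $V$, commutes with every $\tau_i$. If $h'$ is the grading function of $\sr V'$, then $h(\lambda+(1,\dots,1))-h'(\lambda)=b(a+1)$. Translation is therefore an isomorphism $\kappa_{a,b}\,\sr V'\otimes\Sigma\cong\sr V$. By the definition of $W(\lambda)$, it carries the source of our map onto the subcomplex $\sr H\subseteq\sr F^{k+1}(\sr P)$ whose term at a partition $\mu$ is
\[
W(\mu)\quad\text{if }\mu_b\ge2,\qquad\quad W(\mu)\cap\ker\tau_b\quad\text{if }\mu_b=1,\qquad\quad 0\quad\text{if }\mu_b=0.
\]

Filter $\sr H$ and $\sr F^{k+1}(\sr P)$ by the number of boxes of $\mu$ outside its first column. The associated graded differential keeps only the component that lowers an entry $1$ to $0$. So the associated graded complex of $\sr F^{k+1}(\sr P)$ is a direct sum, over the sequences $\nu=(\nu_1,\dots,\nu_u)$ with $0\le u\le b$ and $k+1\ge\nu_1\ge\dots\ge\nu_u\ge2$, of the complexes
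\[
W(\nu,0,\dots,0)\xleftarrow{\ J_{u+1}\ }W(\nu,1,0,\dots,0)\xleftarrow{\ J_{u+2}\ }\cdots\xleftarrow{\ J_b\ }W(\nu,1,\dots,1).
\]
Let $L_\nu$ be the ladder from $(a,b)$ to $(a+u,b-u)$ whose rungs are colored by the multiplicities of $\nu$. By Lemma~\ref{lem:objects}, the displayed terms are shifts of $L_\nu\otimes W_j$ for $0\le j\le b-u$. By the odd case of Lemma~\ref{lem:middle}, the maps are $\pm\zeta_{u+j}$, that is, $\pm\Id\otimes\zeta_j$. The displayed complex is thus isomorphic to a shift of $L_\nu\otimes{}^{b-u}_{a+u}\sr C^c_d$.

The corresponding summand for $\sr H$ is the kernel of the differential on the rightmost term. Since $L_\nu$ is free as a right module, this kernel is $L_\nu\otimes\Delta$. Its inclusion is a weak equivalence by Lemmas~\ref{lem:key} and~\ref{lem:formal}(2), and Lemma~\ref{lem:formal}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of property 2 of Theorem~\ref{thm:main}]
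By Corollary~\ref{cor:slide} and Lemma~\ref{lem:formal}(2), the source of the map in Proposition~\ref{prop:column} has a second weak equivalence to a complex of ladders:
\[
\kappa_{a,b}\,\sr F^k(\sr P')\otimes\Sigma=\kappa_{a,b}\,\Sigma\otimes\ol{\sr F^k(\sr P')}\longrightarrow\sigma\otimes\ol{\sr F^k(\sr P')}.
\]
Lemma~\ref{lem:formal}(3) gives
\[
\sr F^{k+1}(\sr P)\simeq\sigma\otimes\ol{\sr F^k(\sr P')}.
\]
Now $\sr F^0(\sr P)=W_0$ is a rung, the flip of a rung is a rung of the same color, and $\ol\sigma\simeq\sigma$. The result follows by induction on $k$, for $\sr P$ and $\sr P'$ together.
\end{proof}

\subsection{Contractibility}\label{subsec:contract}

A bounded-above complex $X$ is contractible if and only if $\Hom(Y,X)$ is acyclic for every bimodule $Y$. Indeed, taking $Y$ to be the successive terms of $X$, one builds a null-homotopy from the top degree down.

\begin{proof}[Proof of property 3 of Theorem~\ref{thm:main}]
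Let $X$ be one of the four tensor products, and let $X_k$ be the same product with $\sr F^k(\sr P)$ in place of $\sr P$. Replace $\sr F^k(\sr P)$ by $\sigma^{\otimes k}\otimes\rho$, and use Corollary~\ref{cor:slide} to move the $k$ crossings to the boundary with colors $a+r$ and $b-r$. Each crossing contributes the shift $\kappa_{a,b}\,\kappa_{a+r,b-r}^{-1}$, whose cohomological part is $t^{-r}$. So $X_k$ is homotopy equivalent to a complex in degrees at most $-kr$. Since $X$ and $X_k$ agree in degrees at least $-k$, we get
\[
H^{-j}\Hom(Y,X)=H^{-j}\Hom(Y,X_k)=0\qquad\text{for }k>j\ge0.
\]
Hence $X$ is contractible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}\label{subsec:intro}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Parts 3 and 4 and the statement about rungs are the case $a=b=c=d$ of Theorem~\ref{thm:main}.

Let $X$ be $\sr P_b$ or the complex of a crossing of either sign. Its term in degree zero is the identity bimodule $W_0$. The other terms form a subcomplex or quotient complex $X'$ made of ladders $W^g_r$ with $r\ge1$. Each of these begins and ends with a rung of positive color, so its tensor product with $\sr P_b$ on either side is contractible. Only finitely many of them contribute to any given degree of $X'\otimes\sr P_b$ or $\sr P_b\otimes X'$, so these two complexes are contractible by the criterion of section~\ref{subsec:contract}. Thus $X\otimes\sr P_b\simeq\sr P_b\simeq\sr P_b\otimes X$.

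Since $H(\lambda)\to\infty$ as $|\lambda|\to\infty$, the Euler characteristic of $\sr P_b$ has the form $\chi=W_0+\sum_{r\ge1}c_rW_r$ with $c_r\in\Z((q))$. View it as an intertwiner of the multiplicity-free $U_q(\mathfrak{sl}_N)$-module $\Lambda^b\otimes\Lambda^b$. By skew Howe duality \cite{CKM}, the highest-weight summand is the kernel of the rung $E\colon\Lambda^b\otimes\Lambda^b\to\Lambda^{b+1}\otimes\Lambda^{b-1}$. Each $W_r$ with $r\ge1$ factors through $E$, so $\chi$ is the identity on $\ker E$. Property 3 gives $E\chi=0$, so $\chi$ has image $\ker E$. Hence $\chi$ is the projection onto that summand.
\end{proof}

\end{document}
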